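# Mixing and CP Violation for Any Number of Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Sarkar used a geometric postulate on the three-flavor CP phase to argue that large CP violation requires large solar mixing, and that bi-maximal mixing gives large CP violation. We prove statements of both kinds without a postulate and for any number $N$ of neutrinos. The largest vacuum CP asymmetry in a channel is exactly the square of the least perimeter that its unitarity polygon can be given by an area-preserving linear map. It lies between $4N\tan(\pi/N)$ and $12\sqrt3$ times the area of the convex polygon. We also bound it from above by the moduli of one row of the mixing matrix, and from both sides by the moduli of two rows. The constants in these bounds are optimal. For mixing patterns like the observed one, the upper bounds from the moduli are the exact maxima over all phases.

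PACS numbers: 11.30.Er, 14.60.Pq, 14.60.St

## 1. Introduction

Neutrinos have masses and mix with large angles, but the size of their CP violation is still poorly known, and further states may mix with the three known ones. It is therefore useful to know how mixing and CP violation limit each other.

Liu and Sarkar [1] studied this question with a postulate that identifies the CP phase with a solid angle [2]. They found that $J_{CP}>3\times10^{-3}$ excludes the small-mixing solar solution. They also found that bi-maximal mixing gives $J_{CP}>10^{-3}$ over most of the range of the third angle. A mass-matrix ansatz gave similar results [3].

For three neutrinos the situation without a postulate is well understood. The unitarity triangle has area $|J_{CP}|/2$ [4], and the largest asymmetry is $6\sqrt3\,|J_{CP}|$ [5,6].

Less is known for more neutrinos. The vanishing of the area of the convex unitarity quadrangle is a test of CP conservation [7], and quadrangle areas have been expressed through Jarlskog invariants [8]. It has also been argued that the area cannot measure CP violation, because it depends on the order of the sides [9]. The closest bounds to ours are those of Bilenky, Giunti and Grimus [10], which concern the single invariant that survives averaging in certain four-neutrino schemes. Recent unitarity tests constrain individual invariants and triangles [11]. To our knowledge, the maximum of the full asymmetry and its sharp relation to the moduli have not been determined for any $N\ge4$. We obtain them here for all $N$.

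Our assumptions are the following.

A. There are $N\ge3$ mass eigenstates, mixed by an arbitrary unitary matrix $U$. Sterile species are allowed.

B. The neutrinos propagate in vacuum. No mass ordering or hierarchy is assumed.

C. The differences $m_j^2-m_1^2$ $(j\ge2)$ are linearly independent over the rationals. This holds for all spectra outside a set of measure zero.

Assumption C serves only to identify a maximum over oscillation phases with a supremum over $L/E$. The upper bounds do not need it.

## 2. The geometry of the CP asymmetry

Fix two flavors $\alpha\ne\beta$ and put

$$
w_j=U_{\alpha j}^*U_{\beta j},\qquad \ell_j=|w_j|,\qquad J_{jk}={\rm Im}(w_j^*w_k),\qquad \phi_j=\frac{m_j^2L}{2E}.
$$

Unitarity gives $\sum_jw_j=0$. Laid end to end in order of increasing argument, the $w_j$ form a convex polygon $K$. We denote its area by $S$ and its perimeter by $\Lambda=\sum_j\ell_j$. Sides of zero length are ignored throughout.

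The asymmetry $A=P(\nu_\alpha\to\nu_\beta)-P(\bar\nu_\alpha\to\bar\nu_\beta)$ is

$$
A=\Big|\sum_jw_je^{-i\phi_j}\Big|^2-\Big|\sum_jw_je^{i\phi_j}\Big|^2
=4\sum_{j<k}J_{jk}\sin(\phi_k-\phi_j).\tag{1}
$$

Let $A^{\max}$ be the maximum of $|A|$ over all $\phi_j$. It bounds the asymmetry at every baseline, and also after any averaging over the phases. Under assumption C it equals $\sup_{L/E}|A|$, by Kronecker's theorem.

We regard the complex plane as $\mathbb R^2$, on which $SL(2,\mathbb R)$ acts by area-preserving maps. This group contains the maps

$$
G_{u,\chi}z=z\cosh u+z^*e^{i\chi}\sinh u,\qquad
|G_{u,\chi}z|^2=|z|^2\cosh2u+{\rm Re}(z^2e^{-i\chi})\sinh2u.\tag{2}
$$

**Theorem 1.** *For every $N$,*

$$
A^{\max}=\Lambda_*^2,\qquad \Lambda_*=\inf_{G\in SL(2,\mathbb R)}\sum_j|Gw_j|.\tag{3}
$$

*Proof.* Each $J_{jk}$ is an oriented area, so $A$ is unchanged by $w_j\to Gw_j$. Both squares in Eq. (1) then lie between $0$ and $(\sum_j|Gw_j|)^2$. Hence $A^{\max}\le\Lambda_*^2$.

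If all $w_j$ lie on one line, contracting that line gives $\Lambda_*=0$, and we are done. Otherwise $\sum_j|Gw_j|$ is a norm on real $2\times2$ matrices, so it attains its minimum on the closed set $SL(2,\mathbb R)$.

At the minimum write $Gw_j=r_je^{i\theta_j}$. Compose $G$ with $G_{u,\chi}$ and differentiate at $u=0$. By Eq. (2), $\sum_jr_j\cos(2\theta_j-\chi)=0$ for every $\chi$, so

$$
\sum_jr_je^{2i\theta_j}=0.\tag{4}
$$

Now evaluate Eq. (1) for the sides $Gw_j$ at $\phi_j=\theta_j$. The first square is $\Lambda_*^2$ and the second is zero. ∎

A maximization over $N-1$ phases is thus reduced to a minimization over two parameters, since rotations do not change lengths. The least perimeter is a classical object of convex geometry, and Eq. (4) is the planar form of Petty's condition for it [12]. What is new is its identification with the CP asymmetry. This lets us use two known results.

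- A convex polygon with at most $n$ sides satisfies $({\rm perimeter})^2\ge4n\tan(\pi/n)\times{\rm area}$, with equality for the regular $n$-gon [13].
- Every plane convex body has an affine image with $({\rm perimeter})^2\le12\sqrt3\times{\rm area}$. The inequality can be made strict unless the body is a triangle (Gustin [14]).

**Theorem 2.** *For every $N$,*

$$
4N\tan\frac{\pi}{N}\;S\ \le\ A^{\max}\ \le\ 12\sqrt3\,S,\tag{5}
$$

$$
2N\tan\frac{\pi}{2N}\sum_{j<k}|J_{jk}|\ \le\ A^{\max}\ \le\ 4\sum_{j<k}|J_{jk}|.\tag{6}
$$

*Proof.* If $S=0$, all the terms vanish. Otherwise $GK$ is a convex polygon with at most $N$ sides, area $S$ and perimeter $\sum_j|Gw_j|$. Theorem 1 and the two quoted results give Eq. (5).

Next consider the convex polygon with sides $\pm Gw_j$. It has at most $2N$ sides and perimeter $2\sum_j|Gw_j|$. It is tiled by one parallelogram for each pair $j<k$, so its area is $\sum_{j<k}|J_{jk}|$. The first quoted result with $n=2N$ gives the left side of Eq. (6). The right side is immediate from Eq. (1). ∎

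The upper bound in Eq. (5) is attained whenever $K$ is a triangle. The lower bound is attained by $w_j=e^{2\pi ij/N}/N$, which comes from two adjacent rows of the Fourier matrix. For odd $N$ the same example attains the lower bound in Eq. (6).

For every $N$, therefore,

$$
4\pi S\le A^{\max}\le12\sqrt3\,S,\qquad
\pi\sum_{j<k}|J_{jk}|\le A^{\max}\le4\sum_{j<k}|J_{jk}|.
$$

The area of the *convex* polygon does measure CP violation in oscillations, to within a factor $3\sqrt3/\pi\approx1.65$. Moreover, although Eq. (1) contains $N(N-1)/2$ sines and only $N-1$ free phases, at least $\pi/4$ of the term-by-term bound can always be reached.

For comparison with Ref. [1] we define

$$
{\cal J}_{\alpha\beta}=\frac{A^{\max}}{6\sqrt3}.\tag{7}
$$

For $N=3$ the two sides of Eq. (5) coincide, and ${\cal J}_{\alpha\beta}=|J_{CP}|$.

## 3. The experimental input

The postulate used in Ref. [1] is

$$
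\sin\delta=\frac{(1+s_{12}+s_{23}+s_{13})\sqrt{1-s_{12}^2-s_{23}^2-s_{13}^2+2s_{12}s_{23}s_{13}}}{(1+s_{12})(1+s_{23})(1+s_{13})},\tag{8}
$$

where $s_{ij}=\sin\theta_{ij}$. It was carried over from the quark sector, where it can now be tested. The values $s_{12}=0.2250$, $s_{23}=0.0418$ and $s_{13}=0.0037$ [15] give $\sin\delta=0.966$, so $\delta=1.31$ or $1.83$. The fitted value is $\delta=1.147\pm0.026$ [15], about six standard deviations from the nearer solution. This is a reason to do without Eq. (8).

For neutrinos, the NuFIT 7.0 analysis [16] gives, for normal ordering,

$$
\sin^2\theta_{12}\simeq0.304,\qquad \sin^2\theta_{23}\simeq0.48,\qquad \sin^2\theta_{13}\simeq0.0224,\tag{9}
$$

with $\sin^2\theta_{13}\le0.024$ at $3\sigma$. The corresponding three-flavor ceiling on $|J_{CP}|$ is $0.0336$.

In Ref. [1] the small-mixing solution had $|U_{e2}|^2\simeq0.002$, and the CHOOZ limit was $|U_{e3}|^2\le0.052$.

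We write $\epsilon_\alpha=\sum_{k\ge4}|U_{\alpha k}|^2$ for the weight of the extra states and treat it as a free parameter. Since Eq. (9) comes from a three-flavor fit, the numbers below illustrate the theorems and are not confidence limits.

## 4. Bounds on the mixing and on CP violation

### (1) The mixing required by a given CP violation

Here we suppose that only the weights $p_j=|U_{\alpha j}|^2$ of one row are known.

**Theorem 3.** *Let $q_1\ge q_2\ge q_3\ge0$ have sum $1$. Suppose that some $p_j$ is at least $q_1$, and that some two of the $p_j$ add up to at least $q_1+q_2$. Then, for every $N$ and every $\beta\ne\alpha$,*

$$
{\cal J}_{\alpha\beta}\le\tfrac12\sqrt{q_1q_2q_3}.\tag{10}
$$

*If $q_2=q_3$, the condition on two weights can be omitted. If the $p_j$ can be divided into three groups with sums $q_1,q_2,q_3$, equality holds for a suitable row $\beta$.*

*Proof.* Let $e$ and $f$ be the orthonormal vectors with components $U_{\alpha j}^*$ and $U_{\beta j}^*$. Put $z_j=e^{-i\phi_j}$ and $D={\rm diag}(z_j)$. Let $x$ and $y$ be the projections of $De$ and $D^\dagger e$ orthogonal to $e$. Then $|x|=|y|$ and

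$$
A=f^\dagger(xx^\dagger-yy^\dagger)f.
$$

The matrix in brackets is traceless and has rank at most two. The trace of its square is $2V^2$, where $V^2=|x|^2|y|^2-|x^\dagger y|^2$. Its extreme eigenvalues are therefore $\pm V$. Hence $|A|\le V$, with equality for some unit vector $f$ orthogonal to $e$.

The number $V^2$ is the determinant of the Gram matrix $T$ of $D^\dagger e$, $e$ and $De$. This matrix is

$$
T=\sum_jp_jv_jv_j^\dagger,\qquad v_j=(z_j,1,z_j^*)^T,\qquad |v_j|^2=3.\tag{11}
$$

Write its eigenvalues as $3\lambda_1\ge3\lambda_2\ge3\lambda_3\ge0$, so that $\sum_i\lambda_i=1$.

Since $T\ge p_jv_jv_j^\dagger$ for each $j$, we have $\lambda_1\ge q_1$. Evaluating $T$ on a unit vector orthogonal to $v_j$ and $v_k$ gives $\lambda_3\le1-p_j-p_k$, and so $\lambda_3\le q_3$. If $q_2=q_3$, this last bound already follows from $\lambda_3\le(1-\lambda_1)/2$.

Thus $\lambda$ majorizes $q$. (This is an instance of the known majorization property of mixtures of pure states [17].) The product of nonnegative numbers is Schur-concave [18], so

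$$
A^2\le\det T=27\lambda_1\lambda_2\lambda_3\le27q_1q_2q_3.
$$

This is Eq. (10).

For equality, give the three groups the phases $0$, $2\pi/3$ and $4\pi/3$. The three resulting vectors $v$ are orthogonal, so $\lambda=q$. Choose the optimal $f$ and complete the two rows to a unitary matrix. ∎

Let $p$ be the largest of the $|U_{ej}|^2$. If $p\ge1/3$, the choice $q_1=p$, $q_2=q_3$ gives

$$
{\cal J}_{e\beta}\le\tfrac14\sqrt p\,(1-p).\tag{12}
$$

Large CP violation is therefore impossible when $\nu_e$ is close to one mass eigenstate, however many states there are.

For the solar question, suppose that $|U_{e3}|^2\le p_0$ and $|U_{e2}|^2+\epsilon_e\le x_0$, with $x_0\le p_0\le1/3$. Theorem 3, applied to the states $1$ and $3$, gives the optimal threshold

$$
{\cal J}_{e\beta}\le\tfrac12\sqrt{(1-p_0-x_0)\,p_0\,x_0}.\tag{13}
$$

For the small-mixing solution it takes the following values.

| Input | $p_0$ | $x_0$ | Threshold |
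|---|---|---|---|
| Data of Ref. [1], $\epsilon_e=0$ | 0.052 | 0.002 | $5.0\times10^{-3}$ |
| Present $\theta_{13}$, $\epsilon_e=0$ | 0.024 | 0.002 | $3.4\times10^{-3}$ |
| Present $\theta_{13}$, $\epsilon_e=0.01$, any $N$ | 0.024 | 0.012 | $8.3\times10^{-3}$ |

The first entry exceeds the $3\times10^{-3}$ of Ref. [1] because Eq. (8) holds $\sin\delta$ below one there. In the general case, CP violation bounds the sum $|U_{e2}|^2+\epsilon_e$ from below, and the bound does not depend on how that sum is shared among the states.

In the observed pattern, $|U_{e1}|^2$ and $|U_{e2}|^2$ each exceed all the remaining weight. For every such row, the exact maximum over the rest of $U$ is

$$
\max{\cal J}_{e\beta}=\tfrac12|U_{e1}||U_{e2}|\sqrt{1-|U_{e1}|^2-|U_{e2}|^2}.\tag{14}
$$

At fixed $|U_{e1}|$ and $|U_{e2}|$, no number of sterile states and new phases can raise the three-flavor ceiling. If instead the three weights given by Eq. (9) are each reduced by $1\%$, so that $\epsilon_e=0.01$, the ceiling rises from $0.034$ to $0.040$.

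The proof also gives a bound at a fixed baseline. Put $a_n=\sum_jp_jz_j^n$. Then $P_1=|a_1|^2$ and $P_2=|a_2|^2$ are the survival probabilities of $\nu_\alpha$ at $L/E$ and $2L/E$. Since $\det T=1-2P_1-P_2+2{\rm Re}(a_1^2a_2^*)$,

$$
A^2\le1-2P_1-P_2+2P_1\sqrt{P_2}\le(1-P_1)(1-P_2).\tag{15}
$$

The last two expressions differ by $P_1(1-\sqrt{P_2})^2$. Equation (15) contains only measurable probabilities. Its middle expression is the polynomial under the root in Eq. (8), evaluated at $\sqrt{P_1},\sqrt{P_1},\sqrt{P_2}$.

### (2) The CP violation allowed and forced by a given mixing

Now suppose that the moduli of both rows are known. Relabel the sides so that $\ell_1\ge\ell_2\ge\cdots$, and define

$$
a=\max\Big(\ell_1,\frac\Lambda3\Big),\qquad b=\max\Big(\ell_2,\frac{\Lambda-a}2\Big),\qquad c=\Lambda-a-b,
$$

$$
\eta=\min_{\pm}|\pm\ell_1\pm\ell_2\pm\cdots\pm\ell_N|.
$$

The moduli are compatible with two real orthogonal rows exactly when $\eta=0$. Let $H(a,b,c)$ be the area of the triangle with sides $a,b,c$, as given by Heron's formula.

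**Theorem 4.** *For every $N$,*

$$
3\Lambda\eta\ \le\ A^{\max}\ \le\ 12\sqrt3\,H(a,b,c).\tag{16}
$$

*The constant $3$ is optimal. If $\ell_2\ge\sum_{k\ge3}\ell_k$, the right side is the exact maximum over all unitary matrices with the given moduli in the two rows.*

*Proof of the upper bound.* Choose $t_j>0$ with $\sum_jt_j=3$, and put

$$
\tau=\sum_j\frac{|w_j|^2}{t_j},\qquad \sigma=\sum_j\frac{w_j^2}{t_j}.
$$

By Theorem 1 and the Cauchy–Schwarz inequality, $A^{\max}\le3\sum_j|Gw_j|^2/t_j$. Inserting Eq. (2) and taking the infimum over $u$ and $\chi$ gives

$$
A^{\max}\le3\sqrt{\tau^2-|\sigma|^2}.\tag{17}
$$

For a triangle with complex sides $\zeta_1,\zeta_2,\zeta_3$ of lengths $x,y,z$,

$$
(x^2+y^2+z^2)^2-\Big|\sum_i\zeta_i^2\Big|^2=4\sum_{i<k}({\rm Im}\,\zeta_i^*\zeta_k)^2=48H(x,y,z)^2.
$$

With Heron's formula this gives

$$
\Big|\sum_i\zeta_i^2\Big|=g(x,y,z)\equiv\sqrt{3(x^2-y^2)^2+(x^2+y^2-2z^2)^2}.
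$$

It is therefore enough to find $t_j$ such that $\tau=a^2+b^2+c^2$ and $|\sigma|\ge g(a,b,c)$.

Write $n_k=w_k/\ell_k$. For probabilities $\rho_k$ with mean $m=\sum_k\rho_kn_k$, we have

$$
\Big|\sum_k\rho_kn_k^2-m^2\Big|=\Big|\sum_k\rho_k(n_k-m)^2\Big|\le1-|m|^2.\tag{18}
$$

Put $r=\sum_{k\ge3}\ell_k$. If $r=0$ the polygon is flat and $A=0$. Otherwise there are three cases.

*Case 1: $\ell_2\ge r$.* Here $(a,b,c)=(\ell_1,\ell_2,r)$. Take $t_1=t_2=1$ and $t_k=\rho_k=\ell_k/c$ for $k\ge3$. Then $\tau=a^2+b^2+c^2$ and

$$
\sigma=w_1^2+w_2^2+c^2\sum_{k\ge3}\rho_kn_k^2,\qquad m=-\frac{w_1+w_2}{c}.
$$

Let $d=|w_1+w_2|$, so that $d\le c$. Equation (18) gives

$$
|\sigma|\ge|w_1^2+w_2^2+(w_1+w_2)^2|-(c^2-d^2)=g(a,b,d)+d^2-c^2.
$$

For $z<b$ we have $a^2+b^2-2z^2>a^2-b^2\ge0$, so $g(a,b,z)\le2(a^2+b^2-2z^2)$. Consequently

$$
\frac{\partial g}{\partial(z^2)}=-\frac{2(a^2+b^2-2z^2)}{g}\le-1.
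$$

Since $d\le c\le b$, it follows that $g(a,b,d)+d^2\ge g(a,b,c)+c^2$. Hence $|\sigma|\ge g(a,b,c)$.

*Case 2: $\ell_2<r$ and $\ell_1\ge\Lambda/3$.* Here $a=\ell_1$ and $b=c=(\Lambda-a)/2$. Take $t_1=1$ and $t_k=2\rho_k=\ell_k/b$ for $k\ge2$. Then $\tau=a^2+2b^2$ and

$$
\sigma=w_1^2+2b^2\sum_{k\ge2}\rho_kn_k^2,\qquad m=-\frac{w_1}{2b}.
$$

Equation (18) gives

$$
|\sigma|\ge\tfrac32a^2-\big(2b^2-\tfrac12a^2\big)=2(a^2-b^2)=g(a,b,b).
$$

*Case 3: $\ell_1<\Lambda/3$.* Here $a=b=c=\Lambda/3$. The bound reads $A^{\max}\le\Lambda^2$, which follows from Eq. (3).

To attain the bound in Case 1, note that closure gives $\ell_1\le\ell_2+r$, so a triangle with sides $\ell_1,\ell_2,r$ exists. Choose the phases of row $\beta$ so that $K$ is this triangle, with $w_3,\dots,w_N$ along its third side. The two rows are then orthonormal, and the upper bound in Eq. (5) is an equality. ∎

*Proof of the lower bound.* By homogeneity take $\Lambda=1$. Write $n_j=e^{i\theta_j}$ and put $\phi_j=\theta_j$ in Eq. (1). This gives

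$$
A^{\max}\ge1-R^2,\qquad R=\Big|\sum_j\ell_jn_j^2\Big|.
$$

We must show that $R^2\le1-3\eta$.

*Case 1: $\eta\le1/4$.* Rotate the polygon so that $\sum_j\ell_j\cos2\theta_j=R$. Choose signs $s_j=\pm1$ with $s_j|\cos\theta_j|=\cos\theta_j$. Closure gives $\sum_js_j\ell_j|\cos\theta_j|=0$, so

$$
\eta\le\Big|\sum_js_j\ell_j\big(1-|\cos\theta_j|\big)\Big|\le\sum_j\ell_j\sin^2\theta_j=\frac{1-R}2.
$$

Hence $R^2\le(1-2\eta)^2\le1-3\eta$.

*Case 2: $\eta>1/4$.* By the definition of $\eta$, every set of sides has total length either at most $(1-\eta)/2$ or at least $(1+\eta)/2$. Call a set of the first kind *light*. Each single side is light, because closure gives $\ell_j\le1/2$. A light set stays light when a side shorter than $\eta$ is added to it.

If $\ell_3<\eta$, then side $2$ and the set of all the other sides would both be light. This is impossible, since their lengths add up to $1$. Hence $\ell_3\ge\eta$.

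Also $\ell_4\le1/4<\eta$, so side $1$ together with all sides $k\ge4$ is light. Therefore

$$
\Delta\equiv\ell_1-\ell_3+\sum_{k\ge4}\ell_k\le\frac{1-3\eta}2<\frac18.
$$

For $\nu=1,2$ the triangle inequality gives

$$
\Big|\sum_j\ell_jn_j^\nu-\ell_2(n_1^\nu+n_2^\nu+n_3^\nu)\Big|\le\Delta.
$$

Put $h=n_1+n_2+n_3$. The case $\nu=1$ gives $\ell_2|h|\le\Delta$. We have $n_1^2+n_2^2+n_3^2=h^2-2n_1n_2n_3h^*$ and $\ell_2>1/4$, so the case $\nu=2$ gives

$$
R\le\Delta+\ell_2\big(|h|^2+2|h|\big)\le3\Delta+\frac{\Delta^2}{\ell_2}\le4\Delta.
$$

Thus $R^2\le16\Delta^2\le2\Delta\le1-3\eta$.

Three equal sides have $\eta=\Lambda/3$ and $A^{\max}=\Lambda^2$, so the constant $3$ cannot be increased. ∎

The lower bound predicts CP violation from CP-even quantities alone, which was the role of Eq. (8) in Ref. [1]. Its constant is optimal, although it is not the exact minimum for each individual set of moduli.

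As an example, consider a pattern of bi-maximal type with $|U_{e1}|=|U_{e2}|$ and $|U_{\mu1}|=|U_{\mu2}|$. The second equality is a measurable condition on moduli, and it takes the place of Eq. (8). Then $\ell_1=\ell_2\equiv\ell$. The extra states contribute a total length $\epsilon\le\sqrt{\epsilon_e\epsilon_\mu}$.

If $\epsilon\le\ell_3$ and $\ell_3+\epsilon\le\ell$, then $\eta=\ell_3-\epsilon$, and Eq. (16) becomes

$$
\frac{(2\ell+\ell_3+\epsilon)(\ell_3-\epsilon)}{2\sqrt3}\le{\cal J}_{e\mu}\le(\ell_3+\epsilon)\sqrt{\ell^2-\tfrac14(\ell_3+\epsilon)^2}.\tag{19}
$$

Take $|U_{e3}|^2=0.022$, $|U_{\mu3}|^2=1/2$ and $\epsilon_e=\epsilon_\mu=0.02$. Then $\ell\simeq0.339$, $\ell_3\simeq0.105$ and $\epsilon\le0.02$, so

$$
0.019<{\cal J}_{e\mu}<0.042.
$$

This holds for any number of sterile states and all values of their phases. The elementary estimate $|A|\le\Lambda^2$ gives only ${\cal J}_{e\mu}\lesssim0.062$, and no lower bound.

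## 5. Conclusions

For any number of neutrinos, the largest vacuum CP asymmetry is the squared least perimeter of the unitarity polygon, Eq. (3). It is comparable to the area of the convex polygon, with the optimal constants of Eq. (5). This extends the three-flavor relation between CP violation and the area of the unitarity triangle.

Both conclusions of Liu and Sarkar have counterparts that need neither their postulate nor the restriction to three hierarchical neutrinos. Large CP violation requires large mixing, with the optimal thresholds of Eqs. (12) and (13). Conversely, moduli that cannot belong to real orthogonal rows force a maximal asymmetry of at least $3\Lambda\eta$.

For mixing patterns like the observed one, Eq. (14) and the right side of Eq. (16) give the exact largest CP violation that a sterile sector can produce.

**Notes.** The lower bounds concern the supremum over $L/E$ of coherent oscillations. They do not guarantee a signal at a given baseline or after energy averaging. In matter of constant density the theorems apply to the T asymmetry $P(\nu_\alpha\to\nu_\beta)-P(\nu_\beta\to\nu_\alpha)$, with $U$ replaced by the mixing matrix in matter. They do not bound the matter-induced difference between neutrinos and antineutrinos.

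## References

[1] Y. Liu and U. Sarkar, *About the Mixing and CP Violation in Neutrino System*, hep-ph/0004037.

[2] Y. Liu, *Does Weak CP Phase Originate from a Certain Geometry?*, hep-ph/9812379, and references therein.

[3] S. K. Kang, C. S. Kim and J. D. Kim, hep-ph/0004020.

[4] C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039; C. Jarlskog and R. Stora, Phys. Lett. B 208 (1988) 268.

[5] N. Cabibbo, Phys. Lett. B 72 (1978) 333; V. Barger, K. Whisnant and R. J. N. Phillips, Phys. Rev. Lett. 45 (1980) 2084.

[6] *Schematic Method for Estimation of CP Asymmetry in Neutrino Oscillation*, hep-ph/0008024.

[7] F. del Aguila and J. A. Aguilar-Saavedra, hep-ph/9605418; J. A. Aguilar-Saavedra and G. C. Branco, hep-ph/0007025.

[8] W.-L. Guo and Z.-Z. Xing, *Unitarity Quadrangles of Four Neutrino Mixing*, hep-ph/0209017; see also hep-ph/0112121.

[9] *Test of the 4-th quark generation from the Cabibbo-Kobayashi-Maskawa matrix*, arXiv:2101.05386.

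[10] S. M. Bilenky, C. Giunti and W. Grimus, hep-ph/9705300 and hep-ph/9712537.

[11] S. A. R. Ellis, K. J. Kelly and S. W. Li, arXiv:2004.13719; M. Guigue and L. Restrepo, arXiv:2601.18601.

[12] J. W. Green, Pacific J. Math. 3 (1953) 393; C. M. Petty, Proc. Amer. Math. Soc. 12 (1961) 824.

[13] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, 1953).

[14] W. Gustin, *An isoperimetric minimax*, Pacific J. Math. 3 (1953) 403.

[15] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[16] I. Esteban et al., *NuFit 7.0*, arXiv:2612.27390.

[17] M. A. Nielsen, Phys. Rev. A 62 (2000) 052308.

[18] A. W. Marshall and I. Olkin, *Inequalities: Theory of Majorization and Its Applications* (Academic Press, 1979).
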